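\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{times}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\ur}{{\underline{r}}}
\newcommand{\uX}{\underline{X}}
\newcommand{\uxu}{\underline{(x,u)}}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The integral representation of mixed curvature measures]{A short proof of the integral representation of mixed curvature measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
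The mixed curvature measures of finitely many sets with positive reach are the terms of the iterated translative integral formula. They are defined by integrating differential forms over a joint normal bundle, and Hug and Rataj expressed them through the generalized principal curvatures of the individual sets. We give a short proof of their formula in full generality. Wherever the natural parametrization of the joint normal bundle has nonzero Jacobian, the unit normals and the directions of infinite curvature are linearly independent. This one fact determines both the multiplicity and the orientation of the parametrization, so that neither an induction on the number of sets nor an approximation by smooth sets is needed.
\end{abstract}

\maketitle

\section{Introduction}

A closed set $X\subset\R^d$ has \emph{positive reach} if, for some $r>0$, every point at distance less than $r$ from $X$ has exactly one nearest point in $X$. Federer \cite{F59} attached curvature measures to such sets by means of a local Steiner formula. Z\"ahle \cite{Z86} studied their refinements $C_k(X,\cdot)$, $0\le k\le d-1$, which live on the \emph{unit normal bundle}
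\[
\nor X:=\{(x,u)\in X\times S^{d-1}:\ u\in\Nor(X,x)\},
\]
where the convex cone $\Nor(X,x)$ is the polar of the tangent cone $\Tan(X,x)$. She described these measures in two ways, by differential forms and by generalized principal curvatures.

Translative integral geometry asks for the mean curvature measures of an intersection $\uX(z):=X_1\cap(X_2+z_2)\cap\dots\cap(X_q+z_q)$ of such sets. Under suitable nondegeneracy and finiteness conditions, the answer is
\begin{multline*}
\int_{\R^{(q-1)d}}\int h(x,x-z_2,\dots,x-z_q,u)\,C_k(\uX(z),d(x,u))\,dz\\
=\sum_{\substack{0\le r_1,\dots,r_q\le d\\ r_1+\dots+r_q=(q-1)d+k}}\int h\;dC_{r_1,\dots,r_q}(X_1,\dots,X_q;\cdot).
\end{multline*}
The signed measures on the right are the \emph{mixed curvature measures}. For convex bodies and functions $h$ not depending on $u$, the formula goes back to Schneider and Weil \cite{SW86} and Weil \cite{W90}. For sets with positive reach it is due to Rataj and Z\"ahle \cite{RZ95} when $q=2$ and to Rataj \cite{R97} in general.

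In \cite{R97} the mixed measures are defined by differential forms. A description by principal curvatures was obtained for two sets in \cite{RZ95,RZ01}, for any number of convex bodies by Hug \cite{H99}, and in general by Hug and Rataj \cite[Theorem~3.1]{HR}. Their proof applies the area formula to a map $T$ which parametrizes the joint normal bundle of the sets, and it has three separate parts. First, $T$ is shown to have multiplicity one almost everywhere, by an induction on $q$ that uses normal bundles of intersections and a theorem of Z\"ahle \cite{Z99} on two sets. Second, the forms are pulled back, which involves several sign computations. Third, $T$ is shown to preserve orientation, by approximating the normal cycles in the flat norm by those of parallel sets.

We keep the map $T$ and the area formula, and replace these three parts by two elementary observations.
\begin{enumerate}
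\item Regard the unit normal as a $d$th principal direction with infinite curvature. The pull-back then becomes a wedge product of $q$ blocks of $d$ vectors of one common shape, and the sign in the definition of the forms is just the sign of sorting these blocks.
\item Where the Jacobian of $T$ is nonzero, the directions of infinite curvature of all the sets together are linearly independent. For each set, their span contains the normal cone, so $T$ has a single preimage there. The square of their wedge product gives the lowest order term of the polynomial that defines the orientation, so $T$ preserves orientation there.
\end{enumerate}
The only property of sets with positive reach that enters is the description of the tangent spaces of $\nor X$ from \cite{Z86}, which is already needed to state the theorem.

The ingredients have precedents. Observation (1) amounts to using the conic normal bundle, a standard device (see \cite[Section~2.2]{Fu}). In a similar way, combinations of the unit normals appear as directions of infinite curvature of a product of convex bodies in the proof of \cite[Theorem~1]{HRW}. The relation between large normal cones and infinite curvatures is familiar from \cite{H98}. The evaluation of the bracket by the Hodge operator in Lemma~\ref{L:alg} follows \cite{HR}.

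Section~2 contains the definitions and two short lemmas. The theorem is stated in Section~3, where we also correct a misprinted exponent in \cite{HR}, and it is proved in Section~4.

\section{Preliminaries}

Throughout, $d,q\ge2$. We write $o$ for the zero vector, $\Ha^n$ for Hausdorff measure, and $\omega_n:=\Ha^{n-1}(S^{n-1})$. Multilinear algebra is used as in \cite{F69}, and $\Omega^d$ is the volume form of $\R^d$. Wedge products over an index set are taken in increasing order. For an ordered partition $(L_1,\dots,L_p)$ of $\{1,\dots,n\}$, we denote by $\sgn(L_1,\dots,L_p)$ the sign of the permutation that lists $L_1$, then $L_2$, and so on, each in increasing order.

If $a_1,\dots,a_d$ is a positively oriented orthonormal basis of $\R^d$, $I\subset\{1,\dots,d\}$ and $\bar I:=\{1,\dots,d\}\setminus I$, then the Hodge operator satisfies
\begin{equation}\label{hodge}
*\bigwedge_{i\in I}a_i=\sgn(I,\bar I)\bigwedge_{i\in\bar I}a_i,
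\qquad\text{and}\qquad
\langle\xi\wedge*\xi,\Omega^d\rangle=|\xi|^2
\end{equation}
for every multivector $\xi$. For multivectors whose degrees add up to $qd$, put
\[
[\xi_1,\dots,\xi_{q+1}]:=\langle*\xi_1\wedge\dots\wedge*\xi_{q+1},\Omega^d\rangle .
\]

We call $\ur=(r_1,\dots,r_q)\in\{0,\dots,d\}^q$ \emph{admissible} if
\[
k=k(\ur):=r_1+\dots+r_q-(q-1)d\in\{0,\dots,d-1\}.
\]
Note that $\sum_j(d-r_j)=d-k$. For vectors $w_l=(w_l^1,\dots,w_l^{q+1})\in(\R^d)^{q+1}$ we abbreviate $w_L^j:=\bigwedge_{l\in L}w_l^j$. The $(qd-1)$-form $\varphi_\ur$ of \cite{R97,HR} is given at the point $(x_1,\dots,x_q,u)$ by
\begin{multline*}
\langle w_1\wedge\dots\wedge w_{qd-1},\varphi_\ur(u)\rangle\\
:=\frac{(-1)^{c}}{\omega_{d-k}}\sum\sgn(L_1,\dots,L_{q+1})\,
\big[w^1_{L_1},\dots,w^q_{L_q},w^{q+1}_{L_{q+1}}\wedge u\big].
\end{multline*}
Here the sum runs over the ordered partitions of $\{1,\dots,qd-1\}$ with $|L_j|=r_j$ for $j\le q$, and, with the sign convention of \cite{HR},
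\begin{equation}\label{sign}
c:=d\sum_jr_j+d\sum_jjr_j+\sum_{i<j}r_ir_j\ \equiv\ \sum_{i<j}(d-r_i)r_j\pmod 2 .
\end{equation}
The congruence holds because $\sum_{i<j}dr_j=d\sum_j(j-1)r_j$.

The corresponding sum over the partitions of $\{1,\dots,qd\}$ with $|L_j|=r_j$ for $j\le q$ is again multilinear and alternating. It thus defines a $qd$-covector $\Phi_\ur$ by
\[
\langle w_1\wedge\dots\wedge w_{qd},\Phi_\ur\rangle
:=(-1)^{c}\sum\sgn(L_1,\dots,L_{q+1})\,\big[w^1_{L_1},\dots,w^{q+1}_{L_{q+1}}\big].
\]
If $w_{qd}=\hat u:=(o,\dots,o,u)$, only partitions with $qd\in L_{q+1}$ contribute. Hence, for every $(qd-1)$-vector $\eta$,
\begin{equation}\label{cone}
\omega_{d-k}\,\langle\eta,\varphi_\ur(u)\rangle=\langle\eta\wedge\hat u,\Phi_\ur\rangle .
\end{equation}

\begin{lemma}\label{L:alg}
For $j=1,\dots,q$, let $a^{(j)}_1,\dots,a^{(j)}_d$ be a positively oriented orthonormal basis of $\R^d$, and let $\alpha_i^{(j)},\beta_i^{(j)}\in\R$. Let $w_i^{(j)}\in(\R^d)^{q+1}$ have $j$th component $\alpha_i^{(j)}a_i^{(j)}$, last component $\beta_i^{(j)}a_i^{(j)}$, and all other components zero. Put $W:=\bigwedge_{j=1}^q\bigwedge_{i=1}^dw_i^{(j)}$. Then, for admissible $\ur$,
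\begin{equation}\label{alg}
\langle W,\Phi_\ur\rangle=\sum_{\substack{I_j\subset\{1,\dots,d\}\\ |I_j|=r_j,\ j=1,\dots,q}}\ 
\prod_{j=1}^q\Big(\prod_{i\in I_j}\alpha_i^{(j)}\prod_{i\in\bar I_j}\beta_i^{(j)}\Big)\,
\Big|\bigwedge_{j=1}^q\bigwedge_{i\in\bar I_j}a_i^{(j)}\Big|^2 .
\end{equation}
\end{lemma}

\begin{proof}
A partition can contribute only if, for each $j\le q$, the set $L_j$ selects vectors $w_i^{(j)}$, $i\in I_j$, from the $j$th block. Then $L_{q+1}$ selects the remaining vectors, and the coefficients $\alpha,\beta$ factor out as in \eqref{alg}. To find the sign of the partition, first arrange each block in the order $I_j,\bar I_j$, which gives $s:=\prod_j\sgn(I_j,\bar I_j)$. Then move each $I_j$ to the left past $\bar I_1,\dots,\bar I_{j-1}$, which gives $(-1)^c$ by \eqref{sign}. With $\xi:=\bigwedge_j\bigwedge_{i\in\bar I_j}a_i^{(j)}$, the remaining bracket equals $s\langle\xi\wedge*\xi,\Omega^d\rangle=s|\xi|^2$ by \eqref{hodge}. So each of the signs $s$ and $(-1)^c$ occurs twice.
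\end{proof}

Now let $X\subset\R^d$ have positive reach. We use the following result of \cite{Z86}; see also \cite[Chapter~4]{RZ19}. The closed set $\nor X$ is locally $(d-1)$-rectifiable. For $\Ha^{d-1}$-almost all $(x,u)\in\nor X$, the ordinary tangent cone $\Tan(\nor X,(x,u))$ is a linear space with an orthonormal basis
\begin{equation}\label{tan}
\Big(\frac{1}{\sqrt{1+k_i^2}}\,a_i,\ \frac{k_i}{\sqrt{1+k_i^2}}\,a_i\Big),\qquad i=1,\dots,d-1,
\end{equation}
where $k_i\in(-\infty,\infty]$ and $a_1,\dots,a_{d-1},u$ is a positively oriented orthonormal basis of $\R^d$. For $k_i=\infty$, the vector in \eqref{tan} is $(o,a_i)$. We call such points $(x,u)$ \emph{regular}. The $k_i$ and $a_i$ are the \emph{generalized principal curvatures} and \emph{principal directions}.

\begin{lemma}\label{L:nor}
If $(x,u)\in\nor X$ is regular, then
\[
\Nor(X,x)\subset V(x,u):=\lin\big(\{u\}\cup\{a_i:k_i=\infty\}\big).
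\]
\end{lemma}

\begin{proof}
Let $v\in\Nor(X,x)$. As this cone is convex, the curve $s\mapsto\big(x,\frac{u+sv}{|u+sv|}\big)$ lies in $\nor X$ for small $s\ge0$. Its initial velocity $(o,v-(v\cdot u)u)$ is therefore a linear combination of the vectors \eqref{tan}. Since the first component is zero, only vectors with $k_i=\infty$ occur in it.
\end{proof}

We also need the area formula; see \cite[3.2.19--3.2.22]{F69}. Tangent spaces of a countably $n$-rectifiable set are defined $\Ha^n$-almost everywhere, as usual, by covering almost all of the set with countably many $C^1$ submanifolds. Let $M$ be such a Borel set and $T$ a smooth map on a neighbourhood of $M$. Put $JT(p):=|DT(p)f_1\wedge\dots\wedge DT(p)f_n|$, where $f_1,\dots,f_n$ is an orthonormal basis of the tangent space of $M$ at $p$. Then $T$ maps $\{JT=0\}$ and all $\Ha^n$-null sets to $\Ha^n$-null sets. For almost all $p$ with $JT(p)>0$, the vectors $DT(p)f_l$ span the tangent space of $T(M)$ at $T(p)$. If $T$ is injective on a measurable set $E\subset M$, and $g$ is nonnegative and measurable, or integrable, then
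\begin{equation}\label{area}
\int_{T(E)}g\,d\Ha^n=\int_E(g\circ T)\,JT\,d\Ha^n .
\end{equation}
Finally, on a product of locally rectifiable sets, the Hausdorff measure is the product measure and almost every tangent space is the product of the tangent spaces \cite[3.2.23]{F69}.

\subsection{The joint normal bundle and the mixed measures}

Let $X_1,\dots,X_q\subset\R^d$ have positive reach, and write $\uX:=(X_1,\dots,X_q)$. Let $\cN$ be the relatively open set of all
\[
\uxu=(x_1,u_1,\dots,x_q,u_q)\in\nor X_1\times\dots\times\nor X_q
\]
such that $o$ is not in the convex hull of $u_1,\dots,u_q$. Put $S^{q-1}_+:=S^{q-1}\cap[0,\infty)^q$ and $M:=\cN\times S_+^{q-1}$. On $M$ the vector $\tilde u(t):=\sum_jt_ju_j$ does not vanish, so
\[
T(\uxu,t):=\Big(x_1,\dots,x_q,\frac{\tilde u(t)}{|\tilde u(t)|}\Big)
\]
defines a smooth map on a neighbourhood of $M$. The countably $(qd-1)$-rectifiable set $\nor\uX:=T(M)$ is the \emph{joint unit normal bundle}. As in \cite{R97,HR}, it is oriented at almost every point $(x_1,\dots,x_q,u)$ by the unit simple tangent $(qd-1)$-vector $a_{\uX}$ for which
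\begin{equation}\label{orient}
\langle a_{\uX},\psi_\varepsilon(u)\rangle>0\ \text{ for all small }\varepsilon>0,
\quad\text{where }\ \psi_\varepsilon:=\sum_{\ur\text{ admissible}}\varepsilon^{d-1-k(\ur)}\varphi_\ur .
\end{equation}
How small $\varepsilon$ must be may depend on the point. At most one of the two orientations of a tangent space satisfies \eqref{orient}, and we shall prove that one does.

For admissible $\ur\in\{0,\dots,d-1\}^q$ and Borel sets $A\subset\R^{qd}\times S^{d-1}$, the \emph{mixed curvature measure} and its total variation are
\begin{align*}
C_\ur(\uX;A)&:=\int_{A\cap\nor\uX}\langle a_{\uX},\varphi_\ur\rangle\,d\Ha^{qd-1},\\
\|C\|_\ur(\uX;A)&:=\int_{A\cap\nor\uX}|\langle a_{\uX},\varphi_\ur\rangle|\,d\Ha^{qd-1}.
\end{align*}
The first integral exists when the second is finite. The hypothesis made in \cite{HR} is that
\begin{equation}\label{bound}
\|C\|_\ur(\uX;\cdot)\text{ is locally finite for all admissible }\ur\in\{0,\dots,d-1\}^q .
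\end{equation}

\section{The integral representation}

Let $k_i^{(j)}$ and $a_i^{(j)}$ be the principal curvatures and directions of $X_j$ at $(x_j,u_j)$, and put $\mathbb K^{(j)}:=\prod_{i=1}^{d-1}\big(1+(k_i^{(j)})^2\big)^{1/2}$. For almost all $\uxu\in\cN$ we define
\[
H_\ur(\uxu):=\sum_{\substack{I_j\subset\{1,\dots,d-1\}\\ |I_j|=r_j,\ j=1,\dots,q}}\ 
\prod_{j=1}^q\frac{\prod_{i\in I_j^c}k_i^{(j)}}{\mathbb K^{(j)}}\,
\Big|\bigwedge_{j=1}^q\bigwedge_{i\in I_j^c}a_i^{(j)}\wedge u_1\wedge\dots\wedge u_q\Big|^2 ,
\]
where $I_j^c:=\{1,\dots,d-1\}\setminus I_j$ and infinite curvatures are interpreted as in \eqref{tan}. Further, let
\begin{equation}\label{mu}
\mu_\ur(\uxu;A):=\frac1{\omega_{d-k}}\int_{S_+^{q-1}}\I_A\big(T(\uxu,t)\big)\,
\frac{\prod_{j=1}^qt_j^{d-1-r_j}}{|\tilde u(t)|^{d-k}}\,\Ha^{q-1}(dt).
\end{equation}

\begin{theorem}[Hug and Rataj]\label{main}
Let $q,d\ge2$, let $X_1,\dots,X_q\subset\R^d$ have positive reach, and let $\ur\in\{0,\dots,d-1\}^q$ satisfy $k:=r_1+\dots+r_q-(q-1)d\ge0$. Then the orientation \eqref{orient} exists almost everywhere, and for every Borel set $A\subset\R^{qd}\times S^{d-1}$,
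\begin{equation}\label{TV}
\|C\|_\ur(\uX;A)=\int_{\cN}\mu_\ur(\uxu;A)\,|H_\ur(\uxu)|\,\Ha^{q(d-1)}(d\uxu).
\end{equation}
If this number is finite, in particular if \eqref{bound} holds and $A$ is bounded, then
\begin{equation}\label{MC}
C_\ur(\uX;A)=\int_{\cN}\mu_\ur(\uxu;A)\,H_\ur(\uxu)\,\Ha^{q(d-1)}(d\uxu).
\end{equation}
\end{theorem}

Before giving the proof, we compare this statement with the one in \cite{HR}.

\begin{remark}
\begin{enumerate}
\item In \cite{HR}, $\mu_\ur$ is set to zero when $u_1,\dots,u_q$ are linearly dependent. This changes nothing, because $H_\ur$ vanishes there.
\item In the arXiv version of \cite{HR}, the definition of $\mu_\ur$ has $t_j^{d-r_j}$ in place of $t_j^{d-1-r_j}$. This is a misprint: the proofs there, of both the theorem and its corollary on polytopes, use the exponent in \eqref{mu}. For a direct check, take $d=q=2$ and the half-planes $X_j=\{x:x\cdot e_j\le0\}$, where $e_1,e_2$ is the standard basis. Then $\nor\uX=\partial X_1\times\partial X_2\times S^1_+$, and $\langle a_{\uX},\varphi_{1,1}\rangle=1/(2\pi)$ on this set. For unit segments $B_j\subset\partial X_j$ we get $C_{1,1}(\uX;B_1\times B_2\times S^1)=1/4$. This agrees with \eqref{MC}, whereas the printed exponent would give $1/(4\pi)$.
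\end{enumerate}
\end{remark}

\section{Proof of Theorem~\ref{main}}

Let $M_0$ be a Borel set of full $\Ha^{qd-1}$-measure in $M$ such that, at each point $p=(\uxu,t)\in M_0$, all $(x_j,u_j)$ are regular, all $t_j$ are positive, and the tangent space of $M$ is
\[
\tau_1\times\dots\times\tau_q\times t^\perp,\qquad \tau_j:=\Tan(\nor X_j,(x_j,u_j)).
\]
In Steps 1--3 we fix $p\in M_0$ and write $\rho:=|\tilde u(t)|$ and $u:=\tilde u(t)/\rho$. All differentials are taken at $p$.

\medskip\noindent
\emph{Step 1: the pull-back.} Let $f_1,\dots,f_{qd-1}$ be an orthonormal basis of the tangent space of $M$ at $p$, and put $\eta:=\bigwedge_lDTf_l$, so that $|\eta|=JT(p)$. With $\rho$ held constant, consider the map
\[
F(y_1,v_1,\dots,y_q,v_q,s):=\Big(y_1,\dots,y_q,\rho^{-1}\sum_{j=1}^qs_jv_j\Big)
\]
on $\R^{2qd}\times\R^q$. We obtain $T$ from $F$ by normalizing the last component, which at $p$ is the unit vector $u$. Hence $DTf_l$ is the orthogonal projection of $DFf_l$ onto $\hat u^\perp$. Also, $DF$ maps $f_{qd}:=(o,\dots,o,t)$ to $\hat u$. Therefore
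\[
\eta\wedge\hat u=DFf_1\wedge\dots\wedge DFf_{qd},\qquad |\eta\wedge\hat u|=JT(p).
\]

The vectors $f_1,\dots,f_{qd}$ form an orthonormal basis of $\tau_1\times\dots\times\tau_q\times\R^q$. A second orthonormal basis is obtained by taking, for each $j$, the $d-1$ vectors \eqref{tan} in $\tau_j$ and the $j$th standard basis vector of $\R^q$. Under $DF$ it goes to the vectors $w_i^{(j)}$ of Lemma~\ref{L:alg}, with
\begin{align*}
\alpha_i^{(j)}&=\frac1{\sqrt{1+(k_i^{(j)})^2}},&
\beta_i^{(j)}&=\frac{t_j}{\rho}\,\frac{k_i^{(j)}}{\sqrt{1+(k_i^{(j)})^2}}\qquad(i<d),\\
\alpha_d^{(j)}&=0,&
\beta_d^{(j)}&=\frac1\rho,\qquad a_d^{(j)}=u_j .
\end{align*}
After replacing $f_1$ by $-f_1$ if necessary, we thus have $\eta\wedge\hat u=W$. By \eqref{cone}, the right-hand side of \eqref{alg} then equals $\omega_{d-k}\langle\eta,\varphi_\ur(u)\rangle$, for every admissible $\ur$. The terms with $d\in I_j$ for some $j$ vanish. So, for $\ur$ as in the theorem,
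\begin{equation}\label{pull}
\langle\eta,\varphi_\ur(u)\rangle=\frac1{\omega_{d-k}}\,\frac{\prod_{j=1}^qt_j^{d-1-r_j}}{|\tilde u(t)|^{d-k}}\,H_\ur(\uxu).
\end{equation}

\medskip\noindent
\emph{Step 2: if $JT(p)>0$, then $p$ is the only preimage of $T(p)$ in $M$.}
Let $Z_j:=\{i:\alpha_i^{(j)}=0\}$. This set consists of $d$ and the indices of the infinite curvatures of $X_j$. For $i\in Z_j$ we have $\beta_i^{(j)}>0$ and $w_i^{(j)}=(o,\dots,o,\beta_i^{(j)}a_i^{(j)})$. Since $|W|=JT(p)>0$, the vectors $w_i^{(j)}$ are linearly independent, and hence
\begin{equation}\label{indep}
\bigwedge_{j=1}^q\bigwedge_{i\in Z_j}a_i^{(j)}\ne0 .
\end{equation}
In other words, the sum of the spaces $V_j:=V(x_j,u_j)$ of Lemma~\ref{L:nor} is direct.

Suppose that $T(p')=T(p)$ with $p'=(x_1',u_1',\dots,x_q',u_q',t')\in M$. Then $x_j'=x_j$, so $u_j'\in V_j$ by Lemma~\ref{L:nor}. Moreover, $\sum_jt_j'u_j'=\lambda\sum_jt_ju_j$ for some $\lambda>0$. As the sum is direct, $t_j'u_j'=\lambda t_ju_j$ for all $j$. Taking norms gives $t'=\lambda t$, so $\lambda=1$. Since $t_j>0$, we conclude that $p'=p$.

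\medskip\noindent
\emph{Step 3: if $JT(p)>0$, then $\langle\eta,\psi_\varepsilon(u)\rangle>0$ for small $\varepsilon>0$.}
By Step 1, $\langle\eta,\psi_\varepsilon(u)\rangle$ is the sum of the terms in \eqref{alg} over all admissible $\ur$, each multiplied by $\varepsilon^{n-1}/\omega_n$, where $n=d-k(\ur)=\sum_j|\bar I_j|$. A term vanishes unless $\bar I_j\supset Z_j$ for all $j$. Put $m:=\sum_j|Z_j|$. Then every nonzero term has $n>m$, except for the one with $\bar I_j=Z_j$ for all $j$.

That term does occur, since $1\le m\le d$ by \eqref{indep}, which makes $r_j=d-|Z_j|$ admissible. It is positive by \eqref{indep}, since $\alpha_i^{(j)}>0$ for $i\notin Z_j$ and $\beta_i^{(j)}>0$ for $i\in Z_j$. Thus $\langle\eta,\psi_\varepsilon(u)\rangle=b\,\varepsilon^{m-1}+O(\varepsilon^m)$ with $b>0$.

\medskip\noindent
\emph{Step 4: integration.} Let $E:=\{p\in M_0:JT(p)>0\}$. By the area formula, $T(E)$ is almost all of $\nor\uX$, and for almost all $p\in E$ the unit simple vector $\eta/JT(p)$ is tangent to $\nor\uX$ at $T(p)$. By Step 3, the orientation \eqref{orient} therefore exists almost everywhere, and
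\[
JT(p)\,a_{\uX}(T(p))=\eta\qquad\text{for almost all }p\in E.
\]
By Step 2, $T$ is injective on $E$. Now \eqref{area} gives
\[
\|C\|_\ur(\uX;A)=\int_E\I_A(T(p))\,|\langle\eta,\varphi_\ur(u)\rangle|\,\Ha^{qd-1}(dp).
\]
As $\eta=0$ on $M_0\setminus E$, we may integrate over $M=\cN\times S^{q-1}_+$ instead of $E$. Inserting \eqref{pull} and integrating first over $t$, we obtain \eqref{TV} from Tonelli's theorem. If the result is finite, the same computation without absolute values is justified by Fubini's theorem and gives \eqref{MC}.\qed

\end{document}
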